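\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathfrak{a}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\gal}{Gal}
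\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Uniform bounds in Kummer towers]{$p$-adic Mellin transforms,
difference equations,\\ and uniform bounds for ranks\\
in Kummer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 11G10; Secondary 11G05, 12H10, 12H25,
14G22, 14J27}
\maketitle

\section{Introduction}

\subsection{}
Let $A$ be an abelian variety over $\C(t)$ and let $K_d=\C(t^{1/d})$.
One would like to know in which layers of this tower $A$ acquires new
points.  Call $d$ a \emph{level} of $A$ if a faithful character of
$\gal(K_d/K_1)=\mu_d$ occurs in $A(K_d)\otimes\C$.  Equivalently, some
point of $A(K_d)$ has no non-zero multiple in the subgroup generated
by points from the smaller layers.

Shioda \cite{Shi}, Stiller \cite{Sti}, and Fastenberg \cite{Fas} found
elliptic curves with only finitely many levels, and Silverman
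\cite{Sil} and Ellenberg \cite{Ell} asked how general this is.  Ulmer
\cite{Ulm} used Jacobi sums to give examples in every dimension, and
further examples are in \cite{UZ}.  Very recently, Dolce and Tropeano
\cite{DT} proved that every $A$ has only finitely many levels, as a
case of a theorem on abelian towers.

The bound in \cite{DT} depends on $A$, and its proof uses reduction
modulo auxiliary primes chosen in terms of $A$.  This leaves the
question of uniformity.  In a family of abelian varieties, the members
with a given level $d$ form a Noether--Lefschetz locus, which might
contain isolated points of arbitrary height and degree.  Can such
members exist for arbitrarily large $d$?

The purpose of this paper is to show that they cannot, unless $d$ is
essentially prime.  We prove that there is a constant $C$, depending
only on the dimension of $A$ and the number of its places of bad
reduction, such that \emph{every level of $A$ has the form $m$ or $mp$
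with $m\le C$ and $p$ prime}.  Nothing is assumed about the field of
definition of $A$ or the position of its bad places.  It follows that
the rank modulo constant points satisfies
$$\rk A(K_d)\le C'\Bigl(1+\sum_{p|d}p\Bigr)$$
with $C'$ equally uniform, whereas the geometric rank bound is linear
in $d$.  We have not been able to remove the prime $p$, so complete
uniform boundedness remains open.  The main results are
Theorem~\ref{thm:main} and Corollaries~\ref{cor:rank} and
\ref{cor:jac}.

\subsection{}
Here is the plan.  The logarithm of a new point has Taylor
coefficients $c_a$ which vanish for $0<a<d$ (Section~\ref{s:logs}).
At a prime $p$ which \emph{divides} $d$, and whatever the reduction of
$A$ at $p$, we write $c_a$ as the dot product of a cyclotomic vector
and a vector of $p$-adic Mellin transforms, both of bounded length
(Section~\ref{s:formula}).  The inertia group at $p$ turns the
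vanishing into many linear conditions on a single cyclotomic vector.
The results of Sections~\ref{s:vectors}--\ref{s:difference} show that
there are too many of them.

\subsection{}
Several ideas are borrowed.  Playing the Hodge filtration against
Galois conjugation of characters goes back to \cite{Shi} and
\cite{Fas}, and Section~\ref{s:vectors} is modeled on the use of the
P\'olya--Vinogradov inequality in \cite[2.6]{Ulm}.  We use Manin's
homomorphism \cite{Man}, which also appears in \cite{DT}, and the
algebraic Mellin transform of Loeser and Sabbah \cite{LS}.  Bounding
zeroes through an ideal of Taylor coefficients is Bautin's device, and
Section~\ref{s:difference} is an argument of Goursat--Kolchin--Ribet
type.  We do not use the results of \cite{DT}.

\section{Conjugates of cyclotomic vectors}\label{s:vectors}

\subsection{}
For $b\in(\Z/D\Z)^\times$ let $\gamma_b$ be the automorphism of
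$\Q(\mu_D)$ raising roots of unity of order $D$ to the power $b$.  It
acts on vectors coordinatewise.  We write $\phi$ for Euler's function.

\begin{prop}\label{prop:vectors}
Given $N$ and $k$ there are $\epsilon>0$ and $D_0$ with the following
property.  Let $D\ge D_0$, let $v\in\Q(\mu_D)^N$, and let
$\Pi\subset\C^N$ be a subspace which does not contain every conjugate
of $v$.  Then $\gamma_b(v)\notin\Pi$ for at least $\epsilon\phi(D)$
integers $b$ prime to $D$ with $0<b<D/k$.
\end{prop}

\begin{proof}
Let $G=(\Z/D\Z)^\times$.  The \emph{density} of a subspace $V$ will
mean the proportion of $b\in G$ with $\gamma_b(v)\in V$.  Put
$\delta_N=1$ and $\delta_{r-1}=\delta_r^2/10k$.  Let $r$ be minimal
such that some $V$ of dimension $\le r$ has density $\ge\delta_r$.
Since $v\ne0$ we have $r\ge1$.  By minimality $V$ is spanned by
conjugates of $v$, so it is defined over $\Q(\mu_D)$.

The conjugates of $V$ all have the same density, and two distinct ones
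meet in a subspace of density $<\delta_{r-1}$.  If there were
$l=\lceil2/\delta_r\rceil$ of them we would get
$1\ge l\delta_r-\binom l2\delta_{r-1}>1$.  So the stabilizer $H$ of
$V$ has index $\le2/\delta_r$ in $G$.

Choose $b_0$ with $\gamma_{b_0}(v)\notin\Pi$.  The vectors
$\gamma_b(v)$ with $b\in b_0H$ lie in one conjugate $V'$ of $V$.  As
$\dim(V'\cap\Pi)<r$, fewer than $\delta_{r-1}\phi(D)$ of them lie in
$\Pi$.  On the other hand, expanding the characteristic function of
$b_0H$ in characters and using the P\'olya--Vinogradov inequality, we
see that $b_0H$ has
$$\frac{\phi(D)}{k[G:H]}+O(D^{1/2}\log D)$$
elements in $(0,D/k)$.  For large $D$ this is at least
$\delta_r\phi(D)/3k$.  We may therefore take $\epsilon=\delta_1/5k$.
\end{proof}

\section{Zeroes of $p$-adic Mellin transforms}\label{s:zeroes}

\subsection{}
Let $p$ be a prime and normalize the absolute value of $\C_p$ by
$|p|=1/p$.  Fix $\rho\in p^\Q$ and $\kappa\in\Q^\times$ such that
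$\rho$ and $\rho|\kappa|$ are less than $p^{-1/(p-1)}$.  On the disc
$|t-1|\le\rho$ write $t=1+\varpi x$ with $|\varpi|=\rho$.  The map
$t\mapsto t^\kappa$ is an isomorphism of analytic groups from this
disc onto the disc $B=\{|z-1|\le\rho|\kappa|\}$.

A \emph{distribution} is a bounded linear form $\psi$ on the Tate
algebra $\C_p\langle x\rangle$.  We say it has \emph{complexity}
$\le N$ if it kills the image of an operator
\begin{equation}\label{eq:op}
\cL=\sum_{0\le i,l\le N}a_{il}\,x^i(d/dx)^l,\qquad
\max_i|a_{i0}|=1,\qquad |a_{il}|<1\text{ for }l\ge1.
\end{equation}
A \emph{Mellin sequence} of complexity $\le N$, with parameters
$(\rho,\kappa)$, is a function on $\Z$ of the form
$j\mapsto\beta^j\psi(t^{\kappa j})$ with $\beta\in\C_p^\times$ and
$\psi$ of complexity $\le N$.  This notion does not depend on
$\varpi$, and it is preserved by $\gal(\Qpbar/\Q_p)$ acting on values.

\begin{thm}\label{thm:zeroes}
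For every $N$ there is an integer $J$, independent of $p$, $\rho$, and
$\kappa$, with the following property.  Let $f$ be a sum of at most
$N$ products of at most $N$ Mellin sequences of complexity $\le N$,
all with the same parameters.  If $f(j)=0$ for $0\le j<J$, then
$f(j)=0$ for all $j\in\Z$.
\end{thm}

Products of Mellin sequences correspond to convolutions, defined by
$$(\psi*\psi')(x^l)=(\psi\otimes\psi')\bigl((x+x'+\varpi xx')^l\bigr).$$
The uniformity in the theorem comes from the next lemma.

\begin{lemma}\label{lemma:noether}
For every $N$ there is an $N'$, depending only on $N$, such that if
$\psi$ is a sum of at most $N$ convolutions of at most $N$
distributions of complexity $\le N$, then $\sup_l|\psi(x^l)|$ is
attained at some $l\le N'$.
\end{lemma}

\begin{proof}
First consider one distribution $\psi_0$ and its operator
\eqref{eq:op}.  Let $\nu$ be the largest index with $|a_{\nu0}|=1$ and
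scale so that $a_{\nu0}=1$.  Regard the $a_{i0}$ with $i<\nu$ as
polynomial variables over $\Z$ and the remaining $a_{il}$, which have
absolute value $<1$, as power series variables.  Modulo the ideal $I$
generated by the latter, $\cL$ is multiplication by a monic polynomial
of degree $\nu$.  Repeated Euclidean division gives universal
identities
$$x^l=\sum_{i<\nu}c_{li}x^i+\cL(h_l),$$
where the coefficients of the series $h_l$ tend to zero $I$-adically.
These specialize to identities in $\C_p\langle x\rangle$, and so
$\psi_0(x^l)=\sum_{i<\nu}c_{li}\psi_0(x^i)$.

After scaling, $\psi$ is a linear combination with integral
coefficients of convolutions of distributions of norm $\le1$.
Introduce variables as above for each of them, and further polynomial
variables for their initial moments, for the coefficients, and for
$\varpi$.  We obtain a Noetherian ring $R=\Z[\dots][[\dots]]$ and
elements $m_l\in R$ which are sent to the $\psi(x^l)$ by a
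homomorphism from $R$ to the ring of integers of $\C_p$.  For given
$N$ there are only finitely many possibilities for $R$ and the
sequence $(m_l)$.  Choose $N'$ so that in each case
$m_0,\dots,m_{N'}$ generate the ideal generated by all the $m_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeroes}}
Each product in $f$ has the form $\beta^j\psi(t^{\kappa j})$ with
$\psi$ a convolution.  We may change $\beta$ by an element of $B$ at
the cost of convolving $\psi$ with a Dirac measure, which has
complexity $\le1$.  Thus
$$f(j)=\sum_\beta\beta^j\psi_\beta(t^{\kappa j}),$$
where the discs $\beta B$ are disjoint, there are at most $N$ of them,
and the lemma (for $N+1$) applies to each $\psi_\beta$.

Transport $\psi_\beta$ to $\beta B$ by $z=\beta t^\kappa$.  The
coordinate $(z/\beta-1)/\kappa\varpi$ is congruent to $x$ modulo the
maximal ideal, so the conclusion of the lemma holds for its powers
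too.  The function
$$g_\beta(Z)=\psi_\beta\Bigl(\frac1{Z-z}\Bigr)
=\sum_{l\ge0}\frac{\psi_\beta((z-\beta)^l)}{(Z-\beta)^{l+1}}$$
is analytic outside $\beta B$, and $g=\sum g_\beta$ has the expansion
$\sum_{j\ge0}f(j)Z^{-j-1}$ at infinity.

If all $\psi_\beta$ vanish, so does $f$.  Otherwise $g\ne0$, because
$g_\beta$ is its principal part around $\beta B$.  On a circle
slightly larger than $\beta B$, the dominant terms of the Laurent
series of $g$ have exponent $\ge-(N'+1)$.  By the argument principle,
$g$ has at most $N(N'+1)$ zeroes outside these circles, including
those at infinity.  So $J=N(N'+1)$ has the required property.  \qed

\section{Difference equations}\label{s:difference}

\subsection{}
A \emph{difference module} is a finite-dimensional $\C(x)$-vector
space $M$ with an additive bijection $\Phi$ which is semi-linear for
$x\mapsto x+1$.  Let $\Sol(M)$ be the space of $\C(x)$-linear maps
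from $M$ to the ring of germs at $+\infty$ of sequences which carry
$\Phi$ to the shift.  It has dimension $\dim M$ over $\C$, and $\Sol$
is a (contravariant) fiber functor on the Tannakian category of
difference modules; see \cite[1.4 and Ch.~4]{vdPS}.

Let $X\subset\C\setminus\Z$ be stable under translation by $\Z$.  We
say that $M$ is \emph{regular outside} $X$ if it is the generic fiber
of a vector bundle on $\P^1$ such that $\Phi$ maps the stalk at $x+1$
onto the stalk at $x$ for all $x\notin X$, including $x=\infty$.  This
property passes to sums, tensor products, duals, and (by saturation)
subquotients.

A sequence $f:\Z\to\C$ is \emph{of type} $X$ if it is a coordinate of
a solution of $F(m+1)=T(m)F(m)$, where $T\in\GL_r(\C(x))$ is regular
and invertible on $\P^1\setminus X$.  Such sequences form a ring.  If
such an $f$ vanishes for large $m$, then it vanishes identically.
Indeed, $F$ is a $\Phi$-compatible family of linear forms on the
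fibers of a bundle at the integers.  For large $m$ it kills the fiber
of the saturated $\Phi$-stable subbundle generated by the relevant
basis vector, and $\Phi$ identifies the fibers of this subbundle at
all integers.

\begin{prop}\label{prop:indep}
Let $X$ and $X'$ be disjoint sets as above.  Let $M$ be regular
outside $X$ and simple for every positive power of $\Phi$, and let
$e\in M$.  Let $f_1,\dots,f_N$ be sequences of type $X$ whose germs
are $F_i(e)$ with $F_i\in\Sol(M)$, and let $f'_1,\dots,f'_N$ be
sequences of type $X'$.  If $\sum f_i(m)f'_i(m)=0$ for all $m$, then
$$\sum f_i(m)f'_i(m')=0\qquad\text{for all }m,m'\in\Z.$$
\end{prop}

\begin{proof}
We may assume $e\ne0$.  By taking a direct sum we may write the germ
of $f'_i$ as $F'_i(e')$, with $M'$ regular outside $X'$, $e'\in M'$,
and $F'_i\in\Sol(M')$.  Let $G$ be the Tannaka group of $M\oplus M'$
and let $H$ be the kernel of its action on $\Sol(M')$.  We claim that
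$H$ acts irreducibly on $\Sol(M)$.

Since $H$ is normal, it acts semi-simply.  The representation
$\en_H(\Sol(M))$ of $G/H$ corresponds to a direct factor $E$ of the
semi-simple module $\en_{\C(x)}(M)$.  This $E$ is regular outside $X$.
It also lies in the category generated by $M'$, so it is regular
outside $X'$.  Using the stalks of the second bundle at the points of
$X$ and those of the first elsewhere, we see that $E$ is regular
outside the empty set.  The same holds for each simple summand of $E$.

Twist the bundle of such a summand by a multiple of $\infty$ so that
it has non-zero global sections.  Then $\Phi$ has an eigenvector among
them.  Hence $E$ is spanned by endomorphisms $h$ with
$\Phi h\Phi^{-1}=\beta h$ for some $\beta\in\C^\times$.  A non-zero
such $h$ is invertible because $M$ is simple.  The identity
$\det h(x+1)=\beta^r\det h(x)$, where $r=\dim M$, forces $\beta^r=1$.
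So $h$ commutes with $\Phi^r$ and is a scalar by Schur's lemma.  Thus
$\dim E=1$, which proves the claim.

The elements of $\Sol(M)\otimes\Sol(M')$ which kill $e\otimes e'$ are
the solutions of a quotient module, so they form a $G$-stable
subspace.  It contains $\sum F_i\otimes F'_i$, and by Burnside's
theorem it is stable under $\en_\C(\Sol(M))\otimes1$.  Therefore
$F(e)\sum\lambda(F_i)f'_i$ has zero germ for every $F\in\Sol(M)$ and
every linear form $\lambda$ on $\Sol(M)$.  The germs $F(e)$ have no
common zero at large integers, so $\sum\lambda(F_i)f'_i=0$.  Finally,
every linear relation among the $F_i$ holds among the $f_i$.  So for
each $m$ we may choose $\lambda$ with $\lambda(F_i)=f_i(m)$.
\end{proof}

\section{Logarithms of new points}\label{s:logs}

\subsection{}\label{ss:standing}
In this section and the next, $A$ is an abelian variety over $\C(t)$
of dimension $g$ with good reduction outside $S\cup\{0,\infty\}$,
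where $S\subset\C^\times$ has at most $n$ elements.  We assume that
$A$ is semi-stable at $0$ and $\infty$ and that its $\C(t)/\C$-trace
is zero.  The word ``bounded'' will mean bounded in terms of $g$ and
$n$ alone.

Let $\cA\to\P^1$ be the identity component of the N\'eron model and
let $\cE$ be the dual of $\Lie\cA$.  The exponential maps
$H^0(\P^1,\Lie\cA)$ with discrete kernel to $A(\C(t))$, which is
countable by the Lang--N\'eron theorem.  So $\Lie\cA$ has no non-zero
global sections, and $\cE$ is a sum of line bundles of degree $\ge1$.
In particular $\cE(-[0])$ is globally generated.

Let $\cH$ be the first relative de Rham cohomology of $A$ with its
Gauss--Manin connection.  We recall that $\cE$ is the intersection of
$\mathrm{Fil}^1\cH$ with the Deligne lattice consisting of sections
whose periods are $O(|z|^{-1+\epsilon})$ for some $\epsilon>0$, where
$z$ is a local parameter.  At semi-stable places this lattice is the
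canonical extension, and the periods are $O(|\log z|)$
\cite[Ch.~VI]{FC}.  The general case follows because $\Lie\cA$ is
obtained by taking invariants from a semi-stable cover \cite{Edi}.

Put $\theta=t\,d/dt$ and $\cD_h=\C[t^h,t^{-h}]\langle\theta\rangle$.
These rings act on the rational sections of $\cH$.

\begin{lemma}\label{lemma:simple}
The space $H^0(\cE(-[0]))$ is spanned by forms $\omega$ with the
following property: there is a $k\le n$ such that for every multiple
$h$ of $k$, we have $\cD_h\omega=\cD_k\omega$ and this is a simple
$\cD_h$-module.
\end{lemma}

\begin{proof}
By \cite[1.13]{Del}, $\cH$ is a direct sum of complex variations of
Hodge structure $\cH_i$ with irreducible monodromy, and the Hodge
filtration on an irreducible local system is unique up to shift.
Correspondingly $\cE=\bigoplus\cE_i$.  If $\cH_i$ has no singularity
in $\C^\times$, then it is trivial and $H^0(\cE_i(-[0]))=0$.

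Otherwise the $\zeta\in\C^\times$ with $\zeta^*\cH_i\cong\cH_i$
permute the singularities in $\C^\times$ freely, so they form a group
$\mu_k$ with $k\le n$.  A generator lifts to a horizontal automorphism
$f$ of $\cH_i$ with $f^k=1$.  By uniqueness $f$ preserves the Hodge
filtration (the Hodge numbers rule out a shift).  So it acts on
$H^0(\cE_i(-[0]))$, and we take $\omega$ to be an eigenvector.

Since its exponents are $>-1$, $\omega$ lies in the minimal extension
$M_i$ of $\cH_i$ to $\C^\times$, which is a simple $\cD_1$-module.  By
Clifford's theorem $M_i$ is semi-simple over $\cD_h$.  Conjugation by
$t$ on $\en_{\cD_h}(M_i)$ has finite order, and its eigenvectors are
the isomorphisms $\zeta^*M_i\cong M_i$ with $\zeta\in\mu_h$.  Thus for
$k|h$ this algebra is $\C[f]$, and the eigenspaces of $f$ on $M_i$ are
simple $\cD_h$-modules.
\end{proof}

\subsection{}
Suppose from now on that $d>1$ is a level of $A$.  Put $u=t^{1/d}$ and
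let $\zeta$ generate $\mu_d$.  There is a point $P\in A(K_d)$ of
infinite order killed by the $d$-th cyclotomic polynomial in
$\zeta^*$.  The formation of $\cA$ commutes with pull-back to the
$u$-line, so after passing to a multiple, $P$ is a section of $\cA$
there.  Replacing $P(u)$ by $P(\zeta u)-P(u)$, we may also assume that
$P$ vanishes at $u=0$ and $u=\infty$.

Near each of these two points $P$ has a holomorphic logarithm
vanishing at the point.  Pairing with $\omega\in H^0(\cE(-[0]))$ gives
series
$$y_0=\sum_{a>d}c_au^a\qquad\text{and}\qquad
y_\infty=-\sum_{a<0}c_au^a.$$
We define $c_a$ for all $a\in\Z$ as the coefficient of $u^a$ in
$y_0-y_\infty$.  Then $c_a=0$ unless $a$ is prime to $d$, and
\begin{equation}\label{eq:gap}
c_a=0\qquad\text{for }0<a<d.
\end{equation}
We fix $\omega$ and $k$ as in Lemma~\ref{lemma:simple} such that
$y_0\ne0$.  Let $\cN$ be the set of integers $a$ with $0<a<d$ such
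that $c_{a+dkm}\ne0$ for some $m\in\Z$.

\begin{prop}\label{prop:dense}
There are $\epsilon>0$ and $d_0$, depending only on $g$ and $n$, such
that $|\cN|\ge\epsilon\phi(d)$ if $d\ge d_0$.
\end{prop}

\begin{proof}
Remove from the $u$-plane the rays $\{ru_0:r\ge1\}$ with
$u_0^d\in\mu_kS$.  The logarithm of $P$ at $0$ continues to the
remaining star-shaped domain, and so does
$$y^{(a)}(u)=\sum_{\xi\in\mu_{dk}}\xi^{-a}y_0(\xi u).$$
If $0<a<d$ and $y^{(a)}\ne0$, then $a\in\cN$.

Near a point $u_0$ or near $\infty$, the function $y_0$ is the sum of
a holomorphic function and a period of $\omega$.  So if $y^{(a)}$ has
no jumps across the rays, the growth estimates of \ref{ss:standing}
show that it is entire and then constant, and therefore zero.

The points $u_0$ cut the rays into segments, which form at most $n$
orbits under $\mu_{dk}$.  Choose a segment $I$ in each orbit, and a
basis of the integral homology of the fibers along each segment
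$\eta I^d$ with $\eta\in\mu_k$.  The jump of $\log P$ across $\xi I$
is a cycle with integer coordinates $n_{I,\xi,i}$.  The jump of
$y^{(a)}$ across $I$ is therefore a linear combination of functions
independent of $a$, with coefficients
$$v_a(I,\eta,i)=\sum_{\xi^d=\eta}\xi^{-a}n_{I,\xi,i}.$$
Hence $y^{(a)}=0$ if and only if the vector $v_a$, of length
$\le2gkn$, lies in a subspace $\Pi$ independent of $a$.

Choose $a_0$ with $y^{(a_0)}\ne0$.  It is prime to $d$, so
$k'=\gcd(a_0,dk)$ divides $k$.  Put $D=dk/k'$, a multiple of $d$.
Then $v_{k'b}=\gamma_b(v_{k'})$ for $b$ prime to $D$, and
Proposition~\ref{prop:vectors} gives the result.
\end{proof}

\subsection{}\label{ss:PF}
Let $\theta^r+b_1\theta^{r-1}+\cdots+b_r$ be the operator of least
order over $\C(t)$ which kills $\omega$.  It is Fuchsian, $r\le2g$,
and its solutions are the periods of $\omega$.  Let $T\subset\C^\times$
consist of $S$ and the poles of the $b_i$.  The Wronskian with respect
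to $\theta$ has order $\ge-r^2$ at points of $S$, order $\ge1$ at
points of $T\setminus S$, and order $\ge0$ elsewhere on $\P^1$.  Its
orders sum to zero, so $|T|\le n(1+r^2)$.  Put
$b_0=\prod_{\lambda\in T}(t-\lambda)^r$ and
\begin{equation}\label{eq:L}
L=b_0(\theta^r+b_1\theta^{r-1}+\cdots+b_r)
=\sum_{j=0}^{r|T|}t^jR_j(\theta).
\end{equation}
The polynomials $R_j$ have degree $\le r$.  The first and last have
degree exactly $r$, and their roots are integers because the monodromy
at $0$ and $\infty$ is unipotent.

Let $\a\subset\cD_1$ be the annihilator of $\omega$.  If $L'\in\a$ and
$Q$ is a section of $\cA$ over the $u$-line, then
\begin{equation}\label{eq:manin}
M_{L'}(Q)=L'\langle\omega,\log Q\rangle
\end{equation}
does not depend on the local choice of logarithm and is holomorphic on
$\C^\times$.  This is Manin's homomorphism \cite{Man}, \cite{Col}.
Over the locus of good reduction it is given by an additive regular
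function on a jet scheme of $A$, whose formal expansion along the zero
section is the right side of \eqref{eq:manin}.  Consequently
$M_{L'}(Q)$ is a Laurent polynomial in $u$, and \eqref{eq:manin} also
holds for $p$-adic logarithms wherever these are analytic.

\section{A $p$-adic formula for the coefficients}\label{s:formula}

\subsection{}
We keep the notation of the previous section.  Let $q$ be a power of a
prime $p$ and let $e$ be a positive integer such that $qe$ divides
$d$.  Fix a field isomorphism $\C\cong\Qpbar$.  Then $A$, $P$, and
$\omega$ are defined over a finite extension $F$ of $\Q_p$, which we
enlarge whenever convenient.  None of our bounds will depend on $F$.

\begin{thm}\label{thm:formula}
There are integers $N_0$ and $N$, depending only on $g$ and $n$, such
that if $q>2N_0$ then there exist a radius $\rho<|e|p^{-1/(p-1)}$, a
vector $z\in\Q(\mu_d)^N$, and vectors $w(a)\in\C^N$, indexed by the
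integers $a$ prime to $p$, with the following properties.
\begin{enumerate}
\item If $a$ is prime to $d$, then $c_a=\gamma_a(z)\cdot w(a)$.
\item For all $a$ and $i$, the formal series
$\sum_{l\in\Z}w_i(a+dl)t^{a/d+l}$ is killed by $\a$.
\item For all $a$ and $i$ and all non-zero $\kappa\in\frac1e\Z$, the
function $j\mapsto w_i(a+jd\kappa)$ is a Mellin sequence of complexity
$\le N$ with parameters $(\rho,-\kappa)$.
\end{enumerate}
\end{thm}

The proof occupies the remainder of this section.  For $\lambda\in T$
and $\rho<1$ in $p^\Q$, let $D_\lambda$ be the disc
$|t/\lambda-1|\le\rho$ and let $|\cdot|_\lambda$ be its Gauss norm.
We begin with two estimates which hold for any reduction of $A$.

\begin{lemma}\label{lemma:norm}
There is a positive integer $N_0$, depending only on $g$, such that
$|b_i|_\lambda\le(|N_0|\rho)^{-i}$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
Let $E_0$ be the completion of $\C_p(t)$ for $|\cdot|_\lambda$ and let
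$E=E_0(A[3])$.  The operator norm of $\theta$ on $E_0$ is $1/\rho$,
and it is unchanged in an unramified extension.  In a Kummer extension
of prime degree $\ell$ it grows by a factor of at most $|\ell|^{-2}$:
one factor $|\ell|^{-1}$ comes from projecting to the eigenspaces, and
one from the logarithmic derivative of an $\ell$-th root.  Inertia
groups are solvable, so $|\theta|_E\le|N_1|^{-2}/\rho$ where $N_1$ is
the order of $\GL_{2g}(\F_3)$.

By Zarhin's trick, $(A\times A^\vee)^4$ gives an $E$-point of the
moduli scheme over $\Q$ of principally polarized abelian varieties of
dimension $8g$ with level $3$ structure.  Fix a smooth projective
compactification with strict normal crossings boundary and a
logarithmic extension of the Gauss--Manin connection.  Cover it by
finitely many affine charts on which the connection is
$d+\sum\Gamma_j\,dz_j/z_j$, with the matrices $\Gamma_j$ regular and
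the $z_j$ invertible off the boundary.  By projectivity
\cite[\S2.6]{BG}, there is an integer $N_2$ such that for every $p$,
every point over a valued extension of $\Q_p$ lies in a chart where
$|\Gamma_j|\le|N_2|^{-1}$.

Since $|\theta z_j/z_j|\le|\theta|_E$, the spectral norm of $\theta$
on $\cH\otimes E$, and so on the submodule generated by $\omega$, is
at most $|N_2|^{-1}|\theta|_E$.  By a theorem of Christol and Dwork
\cite[6.5.3]{Ked}, each $|b_i|^{1/i}$ is at most the larger of
$|\theta|_E$ and this spectral norm.  Take $N_0=N_1^2N_2$.
\end{proof}

\subsection{}
Choose $\alpha$ with $\alpha^d=\lambda$.  Let $\tilde D_\lambda$ be
the connected component containing $\alpha$ of the inverse image of
$D_\lambda$ in the $u$-line.  Its stabilizer $\Delta\subset\mu_d$ is a
$p$-group, and $\tilde D_\lambda/\Delta=D_\lambda$.

Let $\Gamma$ be the group generated by the $\mu_d$-translates of $P$.
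Let $\Gamma_\lambda$ be the subgroup of those $Q$ such that
$M_L(Q)=Ly$ for some analytic function $y$ on $\tilde D_\lambda$.

\begin{lemma}\label{lemma:rank}
The rank of $\Gamma/\Gamma_\lambda$ is at most a bounded multiple of
the order of $\Delta$.
\end{lemma}

\begin{proof}
We work with Berkovich spaces over $F$.  Let $D^+\supset D_\lambda$ be
an open disc so little larger that its inverse image has the same
number of components, and let $W$ be the component containing
$\tilde D_\lambda$.  Call a section $Q$ \emph{small} at $x\in W$ if
$m!\,Q(x)\to0$ as $m\to\infty$.  Locally on $W$, the exponential
identifies a relative open polydisc with an open subgroup of $\cA$.
If $Q$ is small at $x$, then some $mQ$ maps a neighborhood of $x$ into
this subgroup, and $\log Q=\frac1m\log(mQ)$ is analytic near $x$.  So
by \eqref{eq:manin}, an element of $\Gamma$ which is small at every
point of $W$ lies in $\Gamma_\lambda$.

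At most $n\,\#\Delta$ points of $W$ lie over $S$.  At each of them,
the $F$-points of the fiber of $\cA$ modulo the small ones form a
group of rank $\le g$, which comes from the toric part.  It remains to
treat the complement $W^*$ of these points.  Let $H$ be the group of
analytic sections of $\cA$ over $W^*$, and let $H_0$ be the subgroup
of those which are small everywhere.

We claim that homomorphisms $H/H_0\to\Z$ separate points.  Let
$x\in W^*$, and let $E$ be a finite extension of its completed residue
field over which $A$ has split semi-stable reduction.  By Raynaud's
uniformization \cite{BL} there are subgroups
$A(E)\supset A^0\supset A^1$ with the following properties:
$A/A^0$ embeds in the quotient of $|E^\times|^i$ by a lattice of rank
$i$; $A^0/A^1$ embeds in the group of points of a semi-abelian variety
over the residue field; and $A^1$ is open and consists of small
points.

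If $x$ has type 1 or 4, the value group has rational rank one and the
residue field is algebraic over $\F_p$.  Then $A(E)/A^1$ is torsion
and every point is small.  If $x$ has type 2 or 3, the value group and
the residue field are finitely generated.  By the Lang--N\'eron
theorem $A(E)/A^1$ then has a free abelian subgroup with finitely
generated quotient, so it is free modulo torsion.  The small points
are exactly those with torsion image in it, and the claim follows.

If the image of $\Gamma$ in $H/H_0$ has rank $r'$, the claim gives a
surjection $H\to\Z^{r'}$.  Take $\ell\in\{2,3\}$ different from $p$.
By Kummer theory,
$$r'\le\dim H/\ell H\le\dim H^1(W^*,A[\ell]).$$
Let $U=\P^1\setminus(S\cup\{0,\infty\})$ and let $Y\to U$ be the
finite \'etale cover parameterizing a $d$-th root of $t$ and a basis
of $A[\ell]$.  Its degree $\delta$ is a bounded multiple of $d$.  By
the Hochschild--Serre sequence it suffices to bound the dimension of
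$H^1(Y_W,\Z/\ell)$, where $Y_W$ is the part of $Y$ over $W^*$.

The part of $Y$ over $D^+$ is a disjoint union of $d/\#\Delta$ copies
of $Y_W$.  Cover $\P^1$ by $D^+$ and the complement of a slightly
smaller closed disc.  If the overlap is thin enough, its inverse image
in $Y$ is a disjoint union of at most $\delta$ open annuli (after
enlarging $F$), and $H^1$ of each has dimension $\le3$.  By comparison
with algebraic cohomology \cite[\S7.5]{Ber}, $H^1(Y,\Z/\ell)$ has
dimension $\le(n+1)\delta+2\delta$, the second term accounting for the
Galois group of $F$.  The Mayer--Vietoris sequence now gives
$$\frac d{\#\Delta}\dim H^1(Y_W,\Z/\ell)\le(n+6)\delta,$$
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
Let $a$ be prime to $p$ and put $s=a/d$, so that
$|s|=1/|d|\ge q/|e|$.  Since $q>2N_0$, we may choose $\rho\in p^\Q$
with
\begin{equation}\label{eq:rho}
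|d|/|N_0|<\rho<|e|p^{-1/(p-1)}
\end{equation}
and such that no point of $T$ lies on any of the circles
$C_\lambda=\{|t/\lambda-1|=\rho\}$.  From now on $\lambda$ runs
through a set of centers for the distinct discs $D_\lambda$, which are
disjoint.  Let $X\subset\P^1$ be the affinoid defined by
$|t/\lambda-1|\ge\rho$ for all $\lambda$.

For an operator $L'$ write $L'_s=t^{-s}L't^s$; this replaces $\theta$
by $\theta+s$.  By Lemma~\ref{lemma:norm}, \eqref{eq:rho}, and the
maximum principle,
\begin{equation}\label{eq:neumann}
L_s=b_0s^r(1+\text{an operator of norm}<1)
\end{equation}
on $\O(X)$ and on each $\O(C_\lambda)$.  So $L_s$ is bijective on
$\O(C_\lambda)$.  Applying \eqref{eq:neumann} to all $s+l$ with
$l\in\Z$ shows that $L_s$ is surjective on $\O(X)[t,t^{-1}]$.  Choose
$Y$ in this ring with
$$L_sY=\frac1d\sum_{\xi\in\mu_d}(\xi u)^{-a}M_L(P)(\xi u).$$
Since $s\notin\Z$, the operator $L_s$ is injective on formal Laurent
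series at $0$ and at $\infty$.  So the expansions of $u^aY$ at these
points are the parts of $y_0$ and $y_\infty$ with exponents congruent
to $a$ modulo $d$.  The residue theorem gives
\begin{equation}\label{eq:res}
c_a=(\Res_0+\Res_\infty)\,Y\frac{dt}t
=-\sum_\lambda\Res_{C_\lambda}Y\frac{dt}t.
\end{equation}

Fix $\lambda$ and put $v=u/\alpha$ on $\tilde D_\lambda$.  Let
$\pi:\O(\tilde D_\lambda)\to\O(D_\lambda)$ be the average over
$\Delta$.  For $Q\in\Gamma$ define
$$Y_{Q,a}=L_s^{-1}\pi\bigl(v^{-a}M_L(Q)\bigr)\in\O(C_\lambda),\qquad
R(Q,a)=\Res_{C_\lambda}Y_{Q,a}\frac{dt}t.$$
These residues lie in $F$.  The contribution of $\lambda$ to
\eqref{eq:res} is
$$-\frac{\alpha^{-a}}d\sum_{\xi\in\mu_d}\xi^{-a}R(\xi^*P,a).$$
If $Q\in\Gamma_\lambda$, then $Y_{Q,a}=\pi(v^{-a}y)$ is analytic on
$D_\lambda$ and $R(Q,a)=0$.  Moreover
$R(\xi^*Q,a)=\xi^aR(Q,a)$ for $\xi\in\Delta$.  Thus $R(\cdot,a)$
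induces a $\gamma_a$-semi-linear map on
$$(\Gamma/\Gamma_\lambda)\otimes_{\Z[\Delta]}\Q(\Delta),$$
where $\Q(\Delta)$ is the cyclotomic field generated by $\Delta$.
This field has degree at least $\frac12\#\Delta$, so by
Lemma~\ref{lemma:rank} the space has bounded dimension over it.

Choose $Q_i\in\Gamma$ forming a basis, write
$\xi^*P=\sum\nu_{i,\xi}Q_i$, and set
$$z_i=\frac1d\sum_\xi\xi^{-1}\nu_{i,\xi},\qquad
w_i(a)=-\alpha^{-a}R(Q_i,a).$$
Collecting these coordinates for all $\lambda$, and padding with
zeroes, we obtain (1).

Let $\kappa\in\frac1e\Z$.  By \eqref{eq:rho} the binomial series
$(t/\lambda)^\kappa$ converges on $D_\lambda$.  It equals
$v^{d\kappa}$ on $\tilde D_\lambda$, because the two functions have
the same $e$-th power and the same value at $\alpha$.  Hence
\begin{equation}\label{eq:shift}
Y_{Q,a+d\kappa}=(t/\lambda)^{-\kappa}Y_{Q,a}.
\end{equation}
In particular, the series in (2) is $-\alpha^{-a}t^s$ times the image
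of $Y_{Q_i,a}$ under
$$Y\mapsto\sum_{l\in\Z}\Bigl(\Res_{C_\lambda}t^{-l}Y\frac{dt}t\Bigr)t^l.$$
This map is $\cD_1$-linear and kills $\O(D_\lambda)$.  Every $L'\in\a$
is a left multiple of $L$ by an operator with coefficients in
$\C[t,t^{-1},b_0^{-1}]$.  So $L'_sY_{Q,a}=\pi(v^{-a}M_{L'}(Q))$, which
lies in $\O(D_\lambda)$.  This proves (2).

Finally, put $t/\lambda=1+\varpi x$ and let $\psi$ be the distribution
$f\mapsto\Res_{C_\lambda}fY_{Q_i,a}\,dt/t$.  By \eqref{eq:shift},
$$w_i(a+jd\kappa)=-\alpha^{-a}(\alpha^{-d\kappa})^j\,
\psi\bigl((t/\lambda)^{-\kappa j}\bigr).$$
Since $L_sY_{Q_i,a}$ is analytic on $D_\lambda$, the distribution
$\psi$ kills the image of the adjoint operator
$$(s-\theta)^r\circ b_0+\sum_{l=1}^r(s-\theta)^{r-l}\circ b_0b_l,
\qquad\theta=\varpi^{-1}(1+\varpi x)\frac d{dx}.$$
Its coefficients are polynomials in $x$ of bounded degree.  By
Lemma~\ref{lemma:norm} and \eqref{eq:rho}, the term $s^rb_0$ is
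strictly larger in Gauss norm than all the others.  So a scalar
multiple of the operator has the form \eqref{eq:op}, and this proves
(3).  \qed

\section{Uniform bounds in Kummer towers}

\subsection{}
We now drop the hypotheses of \ref{ss:standing}.  Say that an abelian
variety over $\C(t)$ is \emph{of size} $(g,n)$ if it has dimension at
most $g$ and at most $n$ places of bad reduction other than $0$ and
$\infty$.  We write $\rk A(K_d)$ for the rank of $A(K_d)$ modulo the
points of the $K_d/\C$-trace.

\begin{thm}\label{thm:main}
For all $g$ and $n$ there is a constant $C=C(g,n)$ such that every
level of every abelian variety over $\C(t)$ of size $(g,n)$ has the
form $m$ or $mp$, with $m\le C$ and $p$ prime.
\end{thm}

\begin{rems}
\hfill
\begin{enumerate}
\item The theorem applies with $(g,n)=(1,12h)$ to the whole family
$$y^2=x^3+a(u^d)x+b(u^d),\qquad\deg a\le4h,\quad\deg b\le6h.$$
For $d$ outside a set of density zero depending only on $h$, no member
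of this family has a new point of infinite order.
\item The analogous statement over $\overline\F_p(t)$ is false, as is
shown by the examples with unbounded ranks recalled in
\cite[\S1]{Ulm}.
\end{enumerate}
\end{rems}

The proof is given in the next four subsections.

\subsection{}
There is an $m_0$ depending only on $g$ such that $A$ is semi-stable
at $0$ and $\infty$ over $K_{m_0}$.  Over this field $A$ has size
$(g,m_0n)$, and a level $d$ gives rise to the level $d/\gcd(d,m_0)$.
So we may assume that $A$ is semi-stable at $0$ and $\infty$.  A
constant abelian variety has no level $>1$, so we may also assume that
the trace of $A$ is zero.  We are then in the situation of
\ref{ss:standing}.

It suffices to find $C_0=C_0(g,n)$ such that no level is divisible by
a product $qe$ of two prime powers $q,e\ge C_0$, not necessarily
coprime.  Indeed, if $d$ has no such divisor, then at most one of the
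prime powers $p^\nu$ exactly dividing $d$ is $\ge C_0$.  For that one,
$p^{\lfloor\nu/2\rfloor}<C_0$, so $\nu=1$ or $p^\nu<C_0^3$.

Suppose then that $d$ is a level divisible by $qe$, where $q$ is a
power of $p$ and $C_0$ is large.  We use the notation of
Sections~\ref{s:logs} and \ref{s:formula}.  Let $N$ be as in
Theorem~\ref{thm:formula}, and let $J$ be the integer which
Theorem~\ref{thm:zeroes} attaches to $N!$.

\subsection{}
We first find a grid in $\cN$.  More precisely, we claim that there
are an integer $a_1$, a non-zero $\kappa\in\frac1e\Z$, and a set
$\Sigma\subset\frac1q\Z\cap[0,1)$ with $N+1$ elements such that
\begin{equation}\label{eq:grid}
a(\tau,j):=a_1+d\tau+jd\kappa\in\cN\qquad
\text{for }\tau\in\Sigma\text{ and }0\le j<J.
\end{equation}

The subgroup of $\Z/d\Z$ generated by $d/q$ and $d/e$ has order
divisible by at most two primes.  So if one of its cosets contains a
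unit, then at least a quarter of that coset consists of units.  By
Proposition~\ref{prop:dense}, $\cN$ has density $\ge\epsilon/4$ in the
coset of some $a_0$ with $0<a_0<d$.  Hence there are at least
$\epsilon qe/4$ pairs $(\tau,i)$ with $\tau\in\frac1q\Z\cap[0,1)$,
$i\in\Z\cap[-2e,e]$, and $a_0+d\tau+id/e\in\cN$.

If $q$ is large, convexity of binomial coefficients shows that some
$N+1$ values of $\tau$ share a set of values of $i$ of density
$\ge(\epsilon/32)^{N+1}$.  If $e$ is large, Szemer\'edi's theorem
\cite{Sze} shows that this set contains an arithmetic progression of
length $J$.  This proves the claim.

\subsection{}
Fix $\tau_0\in\Sigma$.  For $\tau\in\Sigma$ let
$b_\tau=a(\tau_0,0)/a(\tau,0)\in(\Z/d\Z)^\times$.  Then
$b_\tau\equiv1\pmod{d/q}$, so $\gamma_{b_\tau}$ is induced by an
element $\sigma_\tau$ of the inertia subgroup of $\gal(\Qpbar/\Q_p)$.
Because $qe|d$, we have $(b_\tau-1)d\kappa\equiv0\pmod d$, and so
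$$b_\tau a(\tau,j)\equiv a(\tau_0,j)\pmod d\qquad\text{for all }j.$$
Put $W_\tau(j)=\sigma_\tau\bigl(w(a(\tau,j))\bigr)$ for $j\in\Z$, and
$Z(j)=\gamma_{a(\tau_0,j)}(z)$ for $0\le j<J$.  Applying $\sigma_\tau$
to Theorem~\ref{thm:formula}(1) and using \eqref{eq:gap}, we find
\begin{equation}\label{eq:perp}
Z(j)\cdot W_\tau(j)=0\qquad\text{for }\tau\in\Sigma\text{ and }0\le j<J.
\end{equation}

Let $r_0\le N$ be the maximum over $j\in\Z$ of the rank of the family
$(W_\tau(j))_{\tau\in\Sigma}$.  By Theorem~\ref{thm:formula}(3),
Theorem~\ref{thm:zeroes} applies to the minors of this family.  So the
maximum is attained at some $j_0$ with $0\le j_0<J$.  Choose
$\Sigma_0\subset\Sigma$ with $r_0$ elements such that the vectors
$W_{\tau'}(j_0)$, $\tau'\in\Sigma_0$, are independent, and choose
$\tau\in\Sigma\setminus\Sigma_0$.  Then
\begin{equation}\label{eq:wedge}
W_\tau(j)\wedge\bigwedge_{\tau'\in\Sigma_0}W_{\tau'}(j)=0
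\qquad\text{for all }j\in\Z.
\end{equation}

\subsection{}
Let $h$ be a positive multiple of $k$ with $h/\kappa\in\Z$, and
restrict to the integers $j_m=j_0+mh/\kappa$.  For $\tau'\in\Sigma$
put
$$s_{\tau'}=a(\tau',j_0)/d,\qquad
X_{\tau'}=\{x\in\C:s_{\tau'}+hx\in\Z\}.$$
These sets consist of rational numbers, do not meet $\Z$, and are
pairwise disjoint.  By Theorem~\ref{thm:formula}(2), the operator
\eqref{eq:L} gives a recurrence for $s\mapsto w_i(ds)$.  By
\ref{ss:PF}, its companion matrix is regular and invertible at
$s=\infty$ and at all $s\notin\Z$.  Iterating $h$ times and applying
$\sigma_{\tau'}$, we see that the coordinates of
$m\mapsto W_{\tau'}(j_m)$ are sequences of type $X_{\tau'}$.

Now let $M=\C(\theta)\otimes_{\C[\theta]}\cD_h\omega$, viewed as a
difference module with $\theta=s_\tau+hx$ and $\Phi=t^{-h}$.  It is a
subquotient of $\C(\theta)\otimes\cD_1/\cD_1L$, so it is regular
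outside $X_\tau$.  By Lemma~\ref{lemma:simple} it is zero or simple
for every power of $\Phi$.  Write $a=a(\tau,j_0)$ and let $\hat w_i$
be the series in Theorem~\ref{thm:formula}(2).  Sending $L'\omega$ to
the sequence of coefficients of $t^{s_\tau+hm}$ in $L'\hat w_i$
defines an element of $\Sol(M)$, whose value on $\omega$ is
$m\mapsto w_i(a+dhm)$.

We apply Proposition~\ref{prop:indep} to each coordinate of
\eqref{eq:wedge}, using the conjugate of $M$ by $\sigma_\tau$, with
$X=X_\tau$ and $X'=\bigcup_{\tau'\in\Sigma_0}X_{\tau'}$.  (If $M=0$,
then $W_\tau(j_m)=0$ for all $m$ and the conclusion is trivial.)  We
obtain
$$W_\tau(j_m)\wedge\bigwedge_{\tau'\in\Sigma_0}W_{\tau'}(j_0)=0
\qquad\text{for all }m\in\Z.$$
So $W_\tau(j_m)$ lies in the span of the $W_{\tau'}(j_0)$, and
\eqref{eq:perp} gives $Z(j_0)\cdot W_\tau(j_m)=0$.  Applying
$\sigma_\tau^{-1}$, we conclude that $c_{a+dhm}=0$ for all $m$.

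The series $\hat c=\sum_lc_{a+dl}t^{s_\tau+l}$ is a linear combination
of the $\hat w_i$, so it is killed by $\a$.  For any $m$,
Lemma~\ref{lemma:simple} gives $L'\in\cD_h$ with
$t^{-km}\omega=L'\omega$, and hence $t^{-km}\hat c=L'\hat c$.
Comparing coefficients of $t^{s_\tau}$ shows that $c_{a+dkm}=0$.  Thus
$a\notin\cN$, which contradicts \eqref{eq:grid}.
Theorem~\ref{thm:main} is proved.  \qed

\begin{cor}\label{cor:rank}
There is a constant $C'=C'(g,n)$ such that for every $A$ of size
$(g,n)$ and every $d\ge1$,
$$\rk A(K_d)\le C'\Bigl(1+\sum_{p|d}p\Bigr),$$
where the sum is over the primes dividing $d$.  If $\ell>C(g,n)$ is
prime, then $A(K_{\ell^i})\otimes\Q=A(K_\ell)\otimes\Q$ for all
$i\ge1$.
\end{cor}

\begin{proof}
By Kummer theory, the multiplicity of a character of $\mu_d$ in the
Mordell--Weil group modulo the trace is at most the dimension of $H^1$
of a local system of rank $\le2g$ on $\P^1$ minus $n+2$ points.  This
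is at most $2g(n+1)$.  Only characters whose order is a level occur,
and by the theorem there are at most $C^2(1+\sum_{p|d}p)$ of them.
For the last assertion, $\ell^i$ is not a level if $i\ge2$.
\end{proof}

\subsection{}
Ulmer showed that abelian varieties of small dimension do not appear
in the new parts of complex Fermat Jacobians of large degree
\cite[\S3]{Ulm}.  There is an analogue for cyclic covers of an
arbitrary curve which is uniform in moduli.  Let $X$ be a smooth
projective complex curve and let $f$ be a non-constant function on it.
Let $X_d$ be the smooth projective model of $y^d=f$.  The \emph{new
part} of its Jacobian is the part on which $\mu_d$ acts by faithful
characters.

\begin{cor}\label{cor:jac}
If the new part of the Jacobian of $X_d$ has a non-zero isogeny factor
of dimension $\le g$, then $d=m$ or $d=mp$, where $p$ is prime and $m$
is bounded in terms of $g$, the genus of $X$, and the degree of $f$.
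\end{cor}

\begin{proof}
Let $B$ be the factor, and let $A$ be the Weil restriction of
$B\times_\C\C(X)$ along $f:X\to\P^1$.  The size of $A$ is bounded by
the Riemann--Hurwitz formula.  The group $A(K_d)$ is the group of
morphisms $X_d\to B$, so $d$ is a level of $A$.
\end{proof}

\subsection{}
The proof uses one large factor of $d$ to produce Galois conjugates
and another to produce many values of $a/d$ in a small $p$-adic disc.
When $d$ is prime only one of these is available, and the method gives
nothing.  For each fixed $A$ there are only finitely many levels $mp$,
by \cite{DT}.  We conjecture that they too are bounded in terms of $g$
and $n$.  By Theorem~\ref{thm:main}, this is all that remains in order
to bound $\rk A(K_d)$ independently of both $A$ and $d$.

\end{document}
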